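# Geometric series of exciton channels in magnetic wire structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The trapping of two-dimensional excitons by a ferromagnetic stripe is treated with the full electron–hole Hamiltonian, without an adiabatic approximation or an expansion in the field. We prove that a single number λ decides whether the stripe guides finitely or infinitely many exciton branches. It is proportional to the exciton mass, the exciton magnetic moment and the perpendicular moment of the stripe. For λ ≤ 1/4 the number of branches is finite. For λ > 1/4 it is infinite, and the trapping energies approach two geometric series with ratio $\exp(-2\pi/\sqrt{\lambda-1/4})$. The background field, the spin and the wave vector can each switch between these regimes. For in-plane magnetization the number of branches is finite, but beyond a fixed spacer thickness a stripe of any size and strength traps an exciton with a nonzero magnetic moment.

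## 1. Introduction

Stray magnetic fields offer a way of confining excitons without patterning the semiconductor. Freire, Peeters, Freire and Farias [1] showed that a ferromagnetic stripe on a quantum well produces one-dimensional exciton channels, following work on circular traps [2]. They separated the centre-of-mass motion adiabatically, treated the field perturbatively in the relative motion, and solved the resulting equation numerically. Later studies considered Zeeman traps in diluted magnetic semiconductors [3] and, with the Born–Oppenheimer approximation, in monolayers under a magnetized disk [4]. These calculations concern the lowest states, which lie near the magnet.

The number of states is controlled instead by the field far from the magnet. Fialová, Jakubský and Tušek [5] used this observation for a single charged Dirac fermion near a stripe. Eigenvalue accumulation in inverse-square potentials is well understood for one particle [6], and related results exist for two-cluster thresholds without magnetic fields [7]. These results do not cover an exciton under a stripe. Here the field acts on both constituents, and a background field couples their relative and centre-of-mass motions even at infinity.

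In this work we obtain a sharp criterion for infinitely many exciton channels, the asymptotic law for their energies, and a trapping theorem for in-plane magnetization. To our knowledge all three are new. Sec. 2 describes the stray field. Sec. 3 sets up the two-body problem and the estimates we need. The trapping theorems are proved in Sec. 4 and applied to the GaAs structure of [1]. Sec. 5 collects the conclusions.

## 2. Modelling the Field of the Stripe

The well lies in the plane $z=0$. The magnet is infinite along $y$, has a bounded cross section in $z\ge d>0$, and carries a bounded magnetization $\mathcal M(x',z')$. The perpendicular field is $B(x)=B_a+b(x)$, where $B_a$ is the background field. Adding the fields of line dipoles gives, with $u=x-x'$,

$$b(x)=\frac{\mu_0}{2\pi}\int\frac{\mathcal M_z(z'^2-u^2)-2\mathcal M_xuz'}{(u^2+z'^2)^2}\,dx'dz'.\tag{1}$$

At large $|x|$, therefore,

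$$b=-\frac{\Gamma}{x^2}+O(|x|^{-3}),\qquad b'=O(|x|^{-3}),\qquad \Gamma=\frac{\mu_0}{2\pi}\int\mathcal M_z\,dx'dz'.\tag{2}$$

We use the vector potential $A(x)\mathbf e_y$, with $A=B_ax+a(x)$ and $a(x)=\int_{-\infty}^xb$.

We call a stripe *in-plane* if $\mathcal M_z=0$ and $\mathcal M_x\not\equiv0$ has one sign. Then $a$ is a superposition, with one sign, of Lorentzians $z'/(u^2+z'^2)$. It is integrable and never vanishes. The inequality $2|u|z'\le u^2+z'^2$, applied to each Lorentzian, gives

$$|b|\le\frac{|a|}{d},\qquad \Big|\frac{a(x+u)}{a(x)}-1\Big|\le\varrho(|u|),\qquad \varrho(u)=\frac ud+\frac{u^2}{d^2}.\tag{3}$$

## 3. Theoretical Model

We set $\hbar=e=1$ and write $\langle x\rangle=(1+x^2)^{1/2}$ for coordinates. The letters $c,C$ denote positive constants that may change from line to line. The exciton Hamiltonian is

$$H=\frac{(\mathbf p_e+A(x_e)\mathbf e_y)^2}{2m_e}+\frac{(\mathbf p_h-A(x_h)\mathbf e_y)^2}{2m_h}+V(r)+s_eB(x_e)+s_hB(x_h).\tag{4}$$

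The total Zeeman coefficient is $s=s_e+s_h=m_zg\mu_B/2$, with $m_z=\pm1$ and $\mu_B=1/2m_0$. As in [1], the in-plane field component is neglected. The attraction is

$$V(r)=-v\,\overline{(r^2+z^2)^{-1/2}},\qquad v>0,$$

where the bar is an average over any probability distribution of $z$. This includes the variational Coulomb potential of [1], the well-averaged Coulomb potential and the Rytova–Keldysh potential. By the diamagnetic inequality [8], $V$ is infinitesimally form-bounded by the kinetic energy.

Let $(X,Y)$ be the centre of mass and $\mathbf r=(x,y)=\mathbf r_e-\mathbf r_h$. Put $M=m_e+m_h$, $\mu=m_em_h/M$, $\xi=(m_h-m_e)/M$ and $P=-i\partial_X$. The wave vector $Q$ along the wire is conserved. Extracting the phase $e^{iQY-iyA(X)}$ gives, exactly,

$$H(Q)=\sum_{j=1}^4\frac{(\Pi_j+\alpha_j)^2}{2M_j}+V+sB_a+\alpha_0\tag{5}$$

on $L^2(dX\,d^2r)$. Here $M_1=M_2=M$, $M_3=M_4=\mu$, $\alpha_0=s_eb(x_e)+s_hb(x_h)$, and

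$$\begin{aligned}
\Pi_1&=P-B_ay,&\alpha_1&=-y\,b(X),\\
\Pi_2&=Q+B_ax,&\alpha_2&=a(x_e)-a(x_h),\\
\Pi_3&=p_x,&\alpha_3&=0,\\
\Pi_4&=p_y+\xi B_ax,&\alpha_4&=[m_ha(x_e)+m_ea(x_h)]/M-a(X).
\end{aligned}$$

Taylor's formula, equation (2) and $\langle X+u\rangle^{-1}\le2\langle u\rangle\langle X\rangle^{-1}$ give

$$\alpha_j=\ell_j\,b(X)+O(\langle r\rangle^5\langle X\rangle^{-3}),\qquad(\ell_0,\dots,\ell_4)=(s,-y,x,0,\xi x).\tag{6}$$

**The uniform field.** For $b=0$, $P$ is a number $k$. Without the Zeeman term, the internal Hamiltonian is $h(k,Q)=\sum_j\Pi_j^2/2M_j+V$ [9]. Its lowest level $\varepsilon(K)$ depends only on $K^2=k^2+Q^2$. We put $\omega=|B_a|/2\mu$ and $\Delta=\omega-\varepsilon$.

For $B_a=0$ this level is simple and equals $\varepsilon(0)+K^2/2M$. For $B_a\neq0$, a translation and a gauge change turn $h$ into

$$h_{\rm osc}+V(|\mathbf r-\mathbf r_0|),\qquad h_{\rm osc}=\frac{p^2}{2\mu}+\frac{\mu\omega^2r^2}{2}\pm\xi\omega L_z,\qquad r_0=\frac K{|B_a|}.$$

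We need three auxiliary facts about this operator.

*(a) $\varepsilon$ is concave and nondecreasing in $K^2$.* We use a positivity argument of the kind known for the polaron [10]. Write $-V$ as a positive superposition of Gaussians $e^{-\tau r^2}$, cut off at large $\tau$. In complex coordinates, the kernel of $e^{-Th_{\rm osc}}$ is a positive multiple of

$$\exp[-A_0(|z|^2+|z'|^2)+A_+\bar zz'+A_-z\bar z'].$$

The coefficients are real and satisfy $0<A_++A_-=2A_0\cosh(\xi\omega T)/\cosh(\omega T)<2A_0$. The Dyson series for ${\rm Tr}\,e^{-Th}$ is thus a positive superposition of integrals

$$\int e^{-\bar z\cdot\mathsf Nz-\sum_j\tau_j|z_j-z_0|^2}d^{2n}z=\frac{\pi^ne^{-\Theta r_0^2}}{\det(\mathsf N+\mathsf T)}.$$

Here $\mathsf T={\rm diag}(\tau_j)$, and $\mathsf N$ is real with positive definite symmetric part, so the determinant is positive. With $\mathbf 1=(1,\dots,1)$ and $\mathbf v=(\mathsf N+\mathsf T)^{-1}\mathsf T\mathbf 1$,

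$$\Theta=\mathbf 1\cdot\mathsf T(\mathbf 1-\mathbf v)=(\mathbf 1-\mathbf v)\cdot\mathsf T(\mathbf 1-\mathbf v)+\mathbf v\cdot\mathsf N\mathbf v\ge0 .$$

Hence $\ln{\rm Tr}\,e^{-Th}$ is convex and nonincreasing in $K^2$. Divide by $-T$, let $T\to\infty$, and remove the cutoff by monotone convergence.

*(b) $\Delta(K)\ge c/(1+K)$, and $\Delta\to0$ as $K\to\infty$.* The bound follows by using the oscillator ground state as a trial function. As $r_0\to\infty$, the shifted potential tends to zero relative to the form of $h_{\rm osc}$. This gives the limit. It also shows that, for large $K$, the ground state is simple and converges in form norm to that of $h_{\rm osc}$. Together, (a) and (b) imply that $\varepsilon$ has strictly positive slope in $K^2$.

*(c) The ground state is simple and radial at $K=0$* (compare [11]). Write the lowest radial state as $\Phi=e^{-\mu\omega r^2/2}u>0$. Then

$$(re^{-\mu\omega r^2}u')'=2\mu re^{-\mu\omega r^2}(V+\omega-\varepsilon)u,$$

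where $\varepsilon$ is its energy. Since $V$ increases and $re^{-\mu\omega r^2}u'$ vanishes at both ends, $u'\le0$. Thus $-\Phi'/\Phi\ge\mu\omega r$. The function $r^{|m|}\Phi$ is then a positive supersolution in the sector $L_z=m$, whose spectrum therefore lies at or above $\varepsilon+|m|\omega(1-|\xi|)$. Since $|\xi|<1$, the claim follows.

**Thresholds and assumptions.** The free exciton threshold is $\Sigma=\varepsilon(Q)+sB_a$. Let $\Sigma_{\rm ion}$ be the bottom of the spectrum of (5) with $V=0$. Our assumptions are:

- **(A)** The level $\varepsilon(Q)$ is simple.
- **(B)** The stripe does not ionize the exciton: $\Sigma<\Sigma_{\rm ion}$.

We have shown that (A) holds for all $Q$ if $B_a=0$. For every other $B_a$ it holds for large $|Q|$ and, by continuity, on an interval around $Q=0$. The kinetic energy of a carrier of mass $m$ is at least $0$ and at least $\pm B(x)/2m$. Hence (B) holds whenever

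$$\Delta(Q)>(|s_e|+|s_h|)\|b\|_\infty+\min(|B_a|,\|b\|_\infty)/2\mu.\tag{7}$$

Let $\Phi$ be the normalized ground state of $h(0,Q)$. Define the transverse mass $M^*$ and the field derivative $w$ of the threshold by

$$\frac1{2M^*}=\frac{d\varepsilon}{d(K^2)}\Big|_{K=|Q|},\qquad w=s+\sum_{j=1}^4\frac{{\rm Re}\,(\Pi_j\Phi,\ell_j\Phi)}{M_j}\Big|_{k=0}.\tag{8}$$

The mass is finite by (a) and (b). By the Hellmann–Feynman formula, $w=\partial\Sigma/\partial B_a$ for $B_a\ne0$. At $B_a=0$ we have $w=s$.

**Separation of the slow motion.** Write $H(Q)-\Sigma$ as a quadratic form $q=q_0+W$, where $q_0$ is its value for $b=0$. Put

$$D(k)=h(k,Q)-\varepsilon(Q)=D-kJ+k^2/2M,\qquad J=B_ay/M.$$

Reflection of $y$ combined with complex conjugation preserves $D$ and reverses $J$. So $(\Phi,J\Phi)=0$, we can define $\Phi_1=D^{-1}J\Phi\perp\Phi$, and $(\Phi_1,J\Phi_1)=0$. By the standard Agmon estimates, $\Phi$, $\Phi_1$ and their gradients lie in $L^2$ with every polynomial weight.

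Second-order perturbation theory gives $1/2M^*=1/2M-(\Phi,J\Phi_1)$, so $M^*\ge M$. Direct substitution gives

$$D(k)(\Phi+k\Phi_1)=k^2(\Phi/2M-J\Phi_1)+k^3\Phi_1/2M.\tag{9}$$

For an envelope $\psi(X)$, define the dressed state $\mathcal D\psi=\psi\Phi+(P\psi)\Phi_1$. Then

$$q_0[\mathcal D\psi]=\frac{\|\psi'\|^2}{2M^*}+\frac{\|\Phi_1\|^2\|\psi''\|^2}{2M}.\tag{10}$$

There is a matching lower bound. For any $\Psi$, let $f(X)=\int\bar\Phi\Psi\,d^2r$, $\psi=(1+\Lambda P^2)^{-1}f$ and $\chi=\Psi-\mathcal D\psi$. For a sufficiently large constant $\Lambda$,

$$q_0[\Psi]\ge\frac{\|\psi'\|^2}{2M^*}+c\big(\|\psi''\|^2+\|\chi\|_1^2\big),\qquad\|\chi\|_1^2=\|\chi\|^2+\sum_j\|\Pi_j\chi\|^2.\tag{11}$$

It suffices to prove this at each $k$, using the equivalent norm $\|\chi\|_k^2=(\chi,[D(k)+1]\chi)$.

Choose $k_0$ so small that $D(k)\ge c$ on $\Phi^\perp$ for $|k|\le k_0$. For such $k$, write $\Psi=f(\Phi+k\Phi_1)+\chi_0$ with $\chi_0\perp\Phi$. By (9) and the Schwarz inequality,

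$$(\Psi,D(k)\Psi)\ge(1/2M^*-C_1k^2)\,k^2|f|^2+c\|\chi_0\|_k^2 .$$

Decrease $k_0$ until $C_1k_0^2\le1/4M^*$, and take $\Lambda\ge2M^*(C_1+1)$. The first term is then at least $(k^2/2M^*+k^4)|\psi|^2$. Since $\|\chi\|_k\le\|\chi_0\|_k+Ck^2|\psi|$, this proves (11) for $|k|\le k_0$.

For $|k|\ge k_0$, strict monotonicity of $\varepsilon$ gives $D(k)\ge c$. Also $|kf|\le\|\Pi_1\Psi\|+|B_a|\|y\Phi\|\|\Psi\|$. Hence

$$(\Psi,D(k)\Psi)\ge c_0(\|\Psi\|_k^2+k^2|f|^2),$$

with $c_0$ independent of $\Lambda$. For large $\Lambda$, half of the right side exceeds $k^2|\psi|^2/2M^*$. The other half controls the remaining terms of (11), because $\|\mathcal D\psi\|_k\le Ck^2|\psi|\le C|f|$. This completes the proof.

Finally, insert (6) into $W[\mathcal D\psi]$. By (8), the terms linear in $\alpha_j$ and free of derivatives of $\psi$ give $wb|\psi|^2+O(\langle X\rangle^{-3}|\psi|^2)$. The other terms are bounded by a multiple of

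$$\langle X\rangle^{-4}|\psi|^2+\langle X\rangle^{-2}(|\psi|+|\psi'|)(|\psi'|+|\psi''|).$$

For every $\eta>0$, therefore,

$$\Big|W[\mathcal D\psi]-w\!\int b|\psi|^2\Big|\le\eta\|\psi''\|^2+C_\eta\mathcal E[\psi],\qquad\mathcal E[\psi]=\int\Big(\frac{|\psi'|^2}{\langle X\rangle}+\frac{|\psi|^2}{\langle X\rangle^3}\Big).\tag{12}$$

## 4. Exciton Trapping

An eigenvalue $\Sigma-E$ of $H(Q)$ with $E>0$ is a guided branch with trapping energy $E$. We list these energies with multiplicity, $E_1\ge E_2\ge\dots$, and let $N(E)$ be the number that exceed $E$. The controlling parameter is

$$\lambda=2M^*w\,\Gamma.\tag{13}$$

**Theorem 1.** *Assume (A) and (B). Then the essential spectrum of $H(Q)$ begins at $\Sigma$.*

*(i) If $\lambda\le1/4$, there are finitely many branches.*

*(ii) If $\lambda>1/4$ and $\nu=\sqrt{\lambda-1/4}$, then*

$$N(E)=\frac\nu\pi\ln\frac1E+O(1)\qquad(E\to0).\tag{14}$$

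*Moreover, $E_ne^{\pi n/\nu}$ has a finite positive limit along even $n$, and another along odd $n$. In particular $E_{n+2}/E_n\to e^{-2\pi/\nu}$.*

We first count the branches, and then use the orthogonality of their wave functions to fix their spacing. Put $\kappa^2=2M^*E$. Let $n_\pm(E)$ be the maximal dimension of a space on which the form

$$\int_{|X|>R}\Big[\Big(1\pm\frac C{|X|}\Big)|\psi'|^2-\Big(\lambda\mp\frac C{|X|}\Big)\frac{|\psi|^2}{X^2}+\kappa^2|\psi|^2\Big]dX,\qquad\psi(\pm R)=0,\tag{15}$$

is negative. The constant $C$ is fixed first, and $R$ is then taken large.

**Trial states.** Given $\psi_0\in H^1$ vanishing on $[-R,R]$, solve $\psi+L\psi'=\psi_0$ with a large fixed $L$. Then

$$\|\psi_0\|^2=\|\psi\|^2+L^2\|\psi'\|^2,\qquad\|\psi_0'\|^2=\|\psi'\|^2+L^2\|\psi''\|^2 .$$

Convolution with an exponential kernel is bounded on polynomially weighted $L^2$ spaces. Hence $\mathcal E[\psi]\le C\mathcal E[\psi_0]$ and $\int b(|\psi|^2-|\psi_0|^2)=O(\mathcal E[\psi_0])$.

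By (10) and (12), $2M^*(q[\mathcal D\psi]+E\|\mathcal D\psi\|^2)$ is at most the upper-sign form (15) of $\psi_0$. Thus $N\ge n_+$. Taking for $\psi_0$ wide, disjoint bumps far from the stripe also shows that the essential spectrum begins no higher than $\Sigma$.

**Lower bound on the energy.** We first separate the region where the pair is dissociated. Let $\rho(X)=(\rho_0^2+X^2)^{1/4}$. Choose smooth nonnegative functions $\zeta_1,\zeta_2$ of $r/\rho(X)$ with $\zeta_1^2+\zeta_2^2=1$, such that $\zeta_1=1$ for $r\le\rho$ and $\zeta_1=0$ for $r\ge2\rho$. The IMS localization formula [8] reads

$$q[\Psi]=\sum_{i=1,2}\big(q[\zeta_i\Psi]-(\zeta_i\Psi,I\zeta_i\Psi)\big).$$

The error $I\ge0$ is supported in $\rho\le r\le2\rho$, where $I\le C\rho^{-2}$. So $I\le C/\rho_0$ and $I\le C\langle r\rangle^4\langle X\rangle^{-3}$.

On the support of $\zeta_2$ we have $|V|\le v\rho_0^{-1/2}$. For large $\rho_0$, assumption (B) therefore bounds the $i=2$ term below by $c\|\zeta_2\Psi\|^2$. Since $V$ is infinitesimally form-bounded, this term also controls the kinetic energy. It is thus at least $c\|\zeta_2\Psi\|_*^2$, where

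$$\|\Psi\|_*^2=\|\Psi\|^2+\|\langle r\rangle^{-1}\nabla\Psi\|^2$$

and $\nabla$ acts on $X$, $x$ and $y$. Note that $\|\cdot\|_*\le C\|\cdot\|_1$.

In the $i=1$ term, set all $\alpha_j$ to zero for $r>2\rho$ and absorb $-I$ into $\alpha_0$. The modified coefficients $\tilde\alpha_j$ still satisfy (6), so (12) holds for them. In addition, $\Xi=|\tilde\alpha_0|+\sum_{j\ge1}\tilde\alpha_j^2$ is bounded and tends to zero at infinity in $\mathbb R^3$.

Decompose $\zeta_1\Psi=\mathcal D\psi+\chi$ as in (11). The terms of the modified $W$ that contain $\chi$ are of two kinds:

- Those containing $\psi$ or $\psi'$ carry a factor $\langle X\rangle^{-2}$. They are bounded by $\eta\|\chi\|_1^2+C_\eta\mathcal E[\psi]$.
- The others contain a factor $\tilde\alpha_j\chi$. They are bounded by $\eta(\|\psi''\|^2+\|\chi\|_1^2)+C_\eta(\chi,\Xi\chi)$.

Taking $\eta$ small and using $\|\psi\|\le\|\Psi\|$, we obtain for all $E\ge0$

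$$\begin{aligned}q[\Psi]+E\|\Psi\|^2\ge{}&\frac{\|\psi'\|^2}{2M^*}+\int(wb+E)|\psi|^2-C\mathcal E[\psi]-C(\chi,\Xi\chi)\\&+c\big(\|\psi''\|^2+\|\chi\|_1^2+\|\zeta_2\Psi\|_*^2\big).\end{aligned}\tag{16}$$

By Rellich's compactness theorem, finitely many linear conditions on $\chi$ ensure $C(\chi,\Xi\chi)\le c\|\chi\|_1^2$. Likewise, finitely many conditions on $\psi$, including $\psi(\pm R)=0$, let $c\|\psi''\|^2$ absorb the negative terms from $|X|<R$. None of these conditions depends on $E$. What remains is bounded below by the lower-sign form (15), divided by $2M^*$. By the min–max principle,

$$n_+(E)\le N(E)\le n_-(E)+{\rm const}.\tag{17}$$

**Counting.** The count for (15) follows the one-particle theory [6]. Consider $X>R$. A Dirichlet condition at $X=1/\kappa$ changes the count by at most one. By scaling, the region $X>1/\kappa$ contributes a number bounded independently of $\kappa$.

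On $(R,1/\kappa)$, put $X=e^\tau$ and $\psi=X^{1/2}u$. The form becomes

$$\int\big[(1+e_1)|\dot u|^2-(\lambda-\tfrac14+e_2)|u|^2\big]d\tau,\qquad e_1=O(e^{-\tau}),\quad e_2=O(e^{-\tau})-\kappa^2e^{2\tau}.$$

For $\lambda\le1/4$ and large $R$, this is nonnegative by Hardy's inequality $\int|\dot u|^2\ge\int|u|^2/4\tau^2$. Thus $N(E)$ stays bounded, which proves (i).

For $\lambda>1/4$, the Prüfer angle of the associated equation advances at the rate $\nu+O(|e_1|+|e_2|)$. The integral of the error is bounded uniformly in $\kappa$. Each side of the stripe therefore contributes $(\nu/\pi)\ln(1/\kappa)+O(1)$ states, which proves (14).

In both cases $N(E)$ is finite for $E>0$, so there is no essential spectrum below $\Sigma$.

**Wave functions of the shallow branches.** Let $\lambda>1/4$. Let $\Psi_n$ be orthonormal eigenfunctions, and put $\kappa_n^2=2M^*E_n$ and $\delta_n=\|\langle X\rangle^{-3/4}\Psi_n\|$. For any bounded real Lipschitz function $\zeta$, the IMS formula gives

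$$q[\zeta\Psi_n]\le C\big\|\,|\nabla\zeta|\,\Psi_n\big\|^2.\tag{18}$$

We first show that

$$\sum_n\delta_n^2<\infty.\tag{19}$$

Let $\Omega=(\rho_0^2+X^2)^{-3/8}$. Take for $\zeta$ the product of $\Omega$ and a cutoff rising from 0 at $r=\rho_0$ to 1 at $r=2\rho_0$. Then $|\nabla\zeta|\le C\Omega/\rho_0$, while (B) gives $q[\zeta\Psi_n]\ge c\|\zeta\Psi_n\|^2$. For large $\rho_0$, equation (18) implies that at least half of $\|\Omega\Psi_n\|^2$ comes from $r<2\rho_0$.

The sum $\sum_n|\Psi_n|^2$ is bounded pointwise by a constant times the diagonal of the heat kernel of $H(Q)$. This diagonal is bounded, by the diamagnetic inequality and because $V$ is in the Kato class [8]. Since $\Omega^2$ is integrable over $r<2\rho_0$, (19) follows.

Next, for any $\Psi$ write $\Psi=f\Phi+\Psi^\perp$ with $f=\int\bar\Phi\Psi\,d^2r$, and set

$$\mathcal N(X)^2=|f'|^2+\int\big(|\Psi^\perp|^2+\langle r\rangle^{-2}|\nabla\Psi^\perp|^2\big)d^2r .$$

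Equation (16) with $E=0$ implies

$$c\|\mathcal N\|^2\le q[\Psi]+C\|\langle X\rangle^{-1}\Psi\|^2.\tag{20}$$

Indeed, the norms of $\langle X\rangle^{-1}\psi$, $\langle X\rangle^{-1}\psi'$ and $\langle X\rangle^{-1}\chi$ are at most $C\|\langle X\rangle^{-1}\Psi\|$. This controls the negative terms in (16), apart from tails that the positive terms absorb. The positive terms control $\|\psi'\|$ and the $\|\cdot\|_*$ norm of

$$\Psi-\psi\Phi=(P\psi)\Phi_1+\chi+\frac{\zeta_2}{1+\zeta_1}\,\zeta_2\Psi .$$

Projecting onto $\Phi$ and onto its complement gives (20).

Apply (18) and (20) to $\zeta\Psi_n$ with $\zeta=\min(\langle X\rangle,L)^{1/4}$, and let $L\to\infty$. For $\Psi=\Psi_n$ this yields

$$\|\langle X\rangle^{1/4}\mathcal N\|\le C\delta_n.\tag{21}$$

Now test the eigenvalue equation against $\mathcal Du$, where $u$ is smooth, supported in $X>0$ and exponentially decaying. All pairings converge because $\Phi$ and $\Phi_1$ decay rapidly. By (9), the $q_0$ pairing with $f\Phi$ equals $(u',f')/2M^*$, and that with $\Psi^\perp$ is $O(\int|u''|\mathcal N)$. Treating $W$ by (6), as in (12), we find for $\kappa=\kappa_n\le1$

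$$|(\theta,f)|\le C\int_0^\infty\mathcal U\,\big(\mathcal N+\langle X\rangle^{-1}|f|\big)dX,\tag{22}$$

where

$$\theta=-u''-\lambda X^{-2}u+\kappa^2u,\qquad\mathcal U=|u''|+(X^{-1}+\kappa)|u'|+X^{-2}|u| .$$

Let $y_1$ be $X^{1/2}K_{i\nu}(X)$, normalized in $L^2(0,\infty)$, where $K_{i\nu}$ is the modified Bessel function. We claim that every $\theta\in C_c^\infty(0,\infty)$ orthogonal to $y_1(\kappa X)$ arises from such a $u$, with

$$\|X^{-1/4}\mathcal U\|\le C\|X^{-1/4}\theta\|.\tag{23}$$

By scaling we may take $\kappa=1$. With a second real solution $y_2$ of unit Wronskian, set

$$u=y_1\int_0^Xy_2\theta+y_2\int_X^\infty y_1\theta .$$

Orthogonality turns the second integral into $-\int_0^Xy_1\theta$, so $u$ vanishes near zero. The Bessel asymptotics give

$$|u|+X|u'|\le C\int_0^X(XX')^{1/2}|\theta(X')|\,dX'\qquad(X\le1),$$

$$|u|+|u'|\le C\int_0^\infty e^{-|X-X'|}|\theta(X')|\,dX'\qquad(X\ge1).$$

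Hardy's inequality for $X\le1$, Schur's test for $X\ge1$, and the equation for $u''$ now give (23).

Equations (21)–(23) show that $|(\theta,f)|\le C\delta_n\|X^{-1/4}\theta\|$ for all these $\theta$. By duality, $f$ lies within $C\delta_n$ of a multiple of $y_1(\kappa_nX)$ in the norm $\|X^{1/4}\cdot\|$. The same holds on $X<0$. Using (21) for $\Psi^\perp$, and estimating $|X|<1$ directly, we obtain

$$\Psi_n=\beta_n^\pm\kappa_n^{1/2}y_1(\kappa_n|X|)\,\Phi+\mathcal R_n\quad(\pm X>0),\qquad\|\langle X\rangle^{1/4}\mathcal R_n\|\le C(\delta_n+\kappa_n).\tag{24}$$

The amplitude vectors $\boldsymbol\beta_n=(\beta_n^+,\beta_n^-)\in\mathbb C^2$ are bounded, since $\|\Psi_n\|=1$.

**The geometric law.** By (14), the sequence $\gamma_n=-\ln\kappa_n-\pi n/2\nu$ is bounded. Together with (19), this shows that

$$\sigma_n=\kappa_n^{1/4}+\delta_n^2+\delta_{n+1}^2+\delta_{n+2}^2$$

is summable. The main term in (24), multiplied by $\langle X\rangle^{-1/4}$, has norm $O(\kappa_n^{1/4})$. The overlap of two main terms follows from [12]

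$$\int_0^\infty XK_{i\nu}(\kappa X)K_{i\nu}(\kappa'X)\,dX=\frac{\pi\sin[\nu\ln(\kappa/\kappa')]}{(\kappa^2-\kappa'^2)\sinh\pi\nu}.$$

For $l,m\in\{n,n+1,n+2\}$ and $\vartheta=|\ln(\kappa_l/\kappa_m)|$, we therefore have

$$(\Psi_l,\Psi_m)=(\boldsymbol\beta_l,\boldsymbol\beta_m)\,\frac{\sin\nu\vartheta}{\nu\sinh\vartheta}+O(\sigma_n),\tag{25}$$

where the fraction equals 1 at $\vartheta=0$. Taking $l=m$ shows that $|\boldsymbol\beta_n|\to1$.

Three unit vectors in $\mathbb C^2$ have a singular Gram matrix, so two of them have an overlap of modulus at least $1/2$. For large $n$, some pair $l\ne m$ thus has $|(\boldsymbol\beta_l,\boldsymbol\beta_m)|\ge1/3$. Since $\Psi_l\perp\Psi_m$, the fraction in (25) is $O(\sigma_n)$ for that pair. Its first zero is simple and lies at $\pi/\nu$. Hence

$$\ln(\kappa_n/\kappa_{n+2})\ge\vartheta\ge\pi/\nu-C\sigma_n,\qquad\text{that is,}\qquad\gamma_{n+2}\ge\gamma_n-C\sigma_n .$$

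A bounded sequence that increases up to summable errors converges. So $\gamma_n$ converges along even and along odd $n$, and Theorem 1 is proved. ∎

**In-plane magnetization.** Here $\Gamma=0$, so Theorem 1 allows only finitely many branches. The next result shows that there is at least one.

**Theorem 2.** *Assume (A) and $w\ne0$. There is a distance $d_0$, independent of the magnet, such that every in-plane stripe at distance $d\ge d_0$ produces spectrum below $\Sigma$. If (B) holds, the number of branches is finite and nonzero.*

For a real envelope $F$, we have exactly

$$q[F\Phi]=\int\big[F'^2/2M+(U_1+U_2)F^2\big]dX .$$

Here $U_2=\sum_{j\ge1}\|\alpha_j\Phi\|^2/2M_j$, with norms taken in $\mathbf r$, and $U_1$ is linear in $b$.

Each $\alpha_j$ is an integral of $b$ over the segment between the two carriers. The integration measure depends only on $\mathbf r$, has total weight $\ell_j$, and has total variation $O(\langle r\rangle)$. Therefore $U_1=\int b(X+u)\,d\varsigma(u)$, where the real measure $\varsigma$ does not depend on the magnet, has total weight $w$, and has finite moments of all orders.

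It follows that $U_1=G'$ with $G=\int a(X+u)\,d\varsigma(u)$. By (3), for large $d$,

$$|G-wa|\le C|a|/d,\qquad U_2\le Ca^2/d^2,$$

with $C$ independent of the magnet. So $U_2<2MG^2$ everywhere once $d\ge d_0$.

The function $F_0=\exp(2M\int_0^XG)$ is bounded, because $G$ is integrable. Take $F=F_0\,\zeta(X/L)$, with a smooth compactly supported cutoff $\zeta$ equal to 1 near zero. Completing the square gives

$$q[F\Phi]=\int(U_2-2MG^2)F^2\,dX+O(1/L).$$

This is negative for large $L$. The last assertion follows from Theorem 1. ∎

At $B_a=Q=0$ the condition is explicit. There $\Phi$ is real and radial, so $U_1$ is the expectation of $\alpha_0$. Denote averages in $\Phi$ by $[\cdot]_\Phi$. Equation (3) and $\mu\le M/4$ give $U_2\le a^2[r^2(1+\varrho)^2]_\Phi/4\mu d^2$, with $\varrho=\varrho(r)$. Both spins are therefore trapped if

$$[r^2(1+\varrho)^2]_\Phi^{1/2}<\sqrt{8m_em_h}\;d\,\big(|s|-(|s_e|+|s_h|)[\varrho]_\Phi\big).\tag{26}$$

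For a symmetric in-plane stripe, $b$ is odd. Reflection of $x$ then maps $(B_a,m_z)$ to $(-B_a,-m_z)$, so the two spins have identical spectra at $B_a=0$. The difference between them reported for this case in [1] cannot arise from a Zeeman term linear in the field.

**Dependence on spin and background field.** At $B_a=0$, restoring units in (13) gives

$$\lambda=m_z\,\frac g2\,\frac M{m_0}\,\frac{e\Gamma}\hbar.\tag{27}$$

This value is exact. It is independent of the interaction, the wave vector, the spacer and the shape of the magnet.

The iron stripe of [1] has cross section $0.5\times0.2\ \mu{\rm m}^2$ and $\mu_0\mathcal M=2.19$ T, so $e|\Gamma|/\hbar\approx53$ for perpendicular magnetization. With $M=0.407m_0$ we find $|\lambda|\approx10.8|g|$. One spin therefore has infinitely many channels as soon as $|g|$ exceeds about $0.023$. For $|g|=1$ there are about 2.4 channels per decade of energy. Condition (7) is amply satisfied at small $Q$: its right side is at most about 1 meV, against a binding energy of order 10 meV.

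At $Q=0$ and any background field, fact (c) gives

$$\lambda=2M^*\Gamma\big(s+B_a[r^2]_\Phi/4\mu\big).\tag{28}$$

Since $M^*\ge M$, an infinite series present at $B_a=0$ survives in every field parallel to the moment of the stripe, as long as (B) holds.

The orbital term can also create a series. For the strictly two-dimensional GaAs exciton, $[r^2]_\Phi\approx53\ {\rm nm}^2$, and this term contributes about 15 per tesla to $\lambda$ at low fields. Even for $g=0$, a parallel field of about 16 mT then suffices. For the same exciton, (26) reduces to $d\gtrsim70\ {\rm nm}/|g|$ when $d$ is large compared with the exciton radius.

**Dependence on wave vector.** The dependence on $Q$ was found to be weak in [1], where small wave vectors were studied. At large wave vectors it is decisive. Fix $B_a\neq0$ and a stripe with $\Gamma\,(s+{\rm sgn}B_a/2\mu)>0$, and scale its magnetization by a factor $t$.

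*For all sufficiently small $t$, there are finitely many branches at $Q=0$, but infinitely many throughout a window $Ct^{-1/2}\le|Q|\le c/t$.*

The first statement holds because $\lambda=O(t)$ at $Q=0$. In the window, fact (b) and equation (7) give (A) and (B). Concavity gives $d\varepsilon/d(K^2)\le\Delta(0)/Q^2$, so $M^*\ge Q^2/2\Delta(0)$. Differentiating in the shifted frame gives

$$w=s+[\partial_{B_a}h_{\rm osc}]_\Phi-(Q/B_a)\,\partial_Q\varepsilon .$$

By (b), the second term tends to ${\rm sgn}B_a/2\mu$ as $|Q|\to\infty$. The third tends to zero, since concavity gives $Q\,\partial_Q\varepsilon\le4\Delta(|Q|/\sqrt2)$. Hence $\lambda\ge ctQ^2$ in the window, and Theorem 1 applies.

## 5. Conclusion

We have treated exciton trapping by a ferromagnetic stripe as a full two-body problem. Under assumptions (A) and (B), the results are as follows.

(i) The stripe guides infinitely many exciton branches if and only if $2M^*w\Gamma>1/4$. Their energies then approach two geometric series with a common, explicit ratio.

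(ii) The spin, the background field and the wave vector can each switch this series on or off. In a suitable background field, an arbitrarily weak stripe supports it at large wave vectors.

(iii) An in-plane stripe guides finitely many branches. If $w\neq0$, it guides at least one beyond a spacer thickness that does not depend on the magnet.

These statements concern an infinitely long stripe and the effective-mass Hamiltonian (4). The prefactors of the two series depend on the near field and are not determined here. By (24), the $n$th channel extends a distance of order $1/\kappa_n$ from the stripe. The length of a real stripe and the exciton linewidth will therefore limit the number of observable levels. Equation (27) shows that heavy excitons with large $g$ factors, such as those in the materials of [3, 4], give the densest series.
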